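\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{Spherical Partition by Congruent Closed Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\inte}{int}

\begin{document}

\maketitle

\begin{abstract}
Mikusi\'nski asked whether the $2$-dimensional sphere is a disjoint union of congruent arcs of great circles. In 1964, Conway and Croft showed that the answer is yes for half-open arcs and no for open arcs, and the case of closed arcs was left open. We settle this case for every length: the unit sphere is a disjoint union of closed great circle arcs of length $\ell$ if and only if $\ell<\pi$. The partition comes from a recursive cutting of thin polygons. We arrange the combinatorics, the lengths and the angles of the cutting one after another, and then pass to the limit.
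\end{abstract}

\section{Introduction}

Dividing the sphere into congruent pieces is an old subject. Edge-to-edge tilings by congruent triangles were studied by Sommerville \cite{so} in 1923 and classified by Ueno and Agaoka \cite{ua}. Gao, Shi and Yan \cite{gsy} classified the edge-to-edge tilings by $12$ congruent pentagons, and the edge-to-edge classification has since been completed for all polygons. See \cite{cly} for an account.

When the pieces are curves, there are uncountably many of them, and every point must be covered exactly once. In three dimensions there is enough room for very general constructions. For example, Jonsson and W\"astlund \cite{jw} partitioned ${\mathbb R}^3$ into unlinked congruent circles. On a surface, disjoint curves cannot pass over each other, and the problem is much more rigid.

The subject of this paper is {\em Mikusi\'nski's problem}: can the sphere be partitioned into congruent arcs of great circles? The answer depends on whether the arcs contain their end points. Conway and Croft \cite{cc} proved that the sphere can be partitioned into congruent half-open arcs, and cannot be partitioned into congruent open arcs. They also proved that the plane can be partitioned into congruent half-open or closed segments, and not into open ones. This leaves closed arcs on the sphere. The problem is discussed in \cite{cfg,ga,we}, and we know of no solution since \cite{cc}.

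We work on the sphere of radius $1$. For $0<\ell<2\pi$, an {\em $\ell$-arc} is an arc of a great circle that has length $\ell$ and contains both of its end points. In a {\em partition} the pieces are pairwise disjoint, so that two arcs may not even share an end point.

\bigskip

\noindent {\bf Main Theorem}
{\em The sphere can be partitioned into $\ell$-arcs if and only if $\ell<\pi$.}

\bigskip

The partition has two parts. A thin closed lune, which contains both poles, is swept out by one arc sliding with its ends on the two boundary meridians. Sliding a segment in this way is a classical device. The new part is the partition of the complementary open lune.

The difficulty there is that a meridian is too long. If we put an $\ell$-arc in its middle, then two stubs are left over. We cover each stub from the side, by making it the base of a thin triangle. The segments from the opposite vertex of the triangle to the base are again too long, but by a smaller amount. So we put $\ell$-arcs on countably many of them, and repeat. The regions that remain shrink to arcs of length exactly $\ell$. What needs care is that these limit arcs must avoid all the points already used, many of which lie on the boundaries of the regions. No transfinite induction is involved.

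The layout of the proof resembles that of \cite{gsy}, which treats the combinatorial, length and angle aspects of a spherical tiling separately, and only then combines them. There the result is a classification, and here it is a construction.

In Section \ref{comb}, we ignore all measurements. We introduce regions called fans, and a way of cutting a fan into closed arcs and smaller fans. Lemma \ref{inside} shows that, after three cuttings, the closure of a smaller fan lies inside the original one.

In Section \ref{length}, we impose the lengths. Lemma \ref{lengthcut} shows that all the arcs in a cutting can be given length $\ell$, whatever the angles are.

In Section \ref{angle}, we choose the angles. Proposition \ref{fine} shows that small angles reduce the surplus length by a fixed factor, and Proposition \ref{fanpart} then partitions a fan into $\ell$-arcs.

In Section \ref{long}, we exclude $\ell\ge\pi$. Only $\ell=\pi$ takes some work. In Section \ref{proofmain}, we fill the two lunes and prove the main theorem.

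\section{Combinatorial Structure}
\label{comb}

For distinct non-antipodal points $X,Y$, we denote by $[XY]$ the shorter closed great circle arc between them, and by $|XY|$ its length. A round bracket means that the end point is omitted, as in $(XY)$ and $(XY]$. A {\em convex polygon} lies in an open hemisphere and has all angles $<\pi$. Any three points not on a great circle are the vertices of a convex triangle. Central projection turns a convex polygon into a planar one, so the statements of this section may be checked in the plane.

\begin{definition}
Consider a convex polygon with three consecutive vertices $B,A,C$, and a point $P\in(AB)$. Let $\beta$ be the boundary path from $B$ to $C$ that avoids $A$, ordered from $B$ to $C$. The corresponding {\em fan} is the set
\[
F=(\text{interior of the polygon})\cup(\beta\setminus\{B,C\})\cup(AP).
\]
We call $A$ the {\em apex}, $B$ the {\em first vertex}, $C$ the {\em last vertex}, $P$ the {\em mark}, and $\beta$ the {\em base}. These data are regarded as part of the fan.
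\end{definition}

The closure $\bar F$ is the whole polygon, and
\begin{equation}\label{missing}
\bar F\setminus F=[PB]\cup[AC].
\end{equation}
See the left of Figure \ref{cutfig}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]

\draw[dashed] (0.9,0) -- (5,0) (0,0) -- (5,2.6);
\draw (0,0) -- (0.9,0) (5,0) -- (5,2.6);
\foreach \y in {1.3,1.95,2.275}
{
\draw (0,0) -- (5,\y);
\draw[line width=0.6mm] (1,0.2*\y) -- (4.3,0.86*\y);
}
\node[left] at (0,0) {\small $A$};
\node[below] at (0.9,0) {\small $P$};
\node[below] at (5,0) {\small $B=X_0$};
\node[right] at (5,1.3) {\small $X_1$};
\node[right] at (5,1.95) {\small $X_2$};
\node[above] at (5,2.6) {\small $C$};

\begin{scope}[xshift=7.2cm]
\draw[dashed] (1.3,0) -- (6,0) (0,0) -- (4.8,2.08);
\draw (0,0) -- (1.3,0) -- (4.8,2.08) -- (6,2.6) -- (6,0);
\draw[line width=0.6mm] (2,0.416) -- (4.1,1.664);
\node[left] at (0,0) {\small $A$};
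\node[below] at (1.3,0) {\small $P_i$};
\node[below] at (6,0) {\small $X_i$};
\node[above] at (6,2.6) {\small $X_{i+1}$};
\node[above left] at (4.9,2.08) {\small $Q_{i+1}$};
\node at (2.45,0.3) {\small $P_i'$};
\node at (4.35,1.4) {\small $Q_i'$};
\node at (1.3,0.3) {\small $G_i$};
\node at (5.1,0.7) {\small $G_i'$};
\end{scope}

\end{tikzpicture}
\caption{Cutting a fan (not to scale). On the left, the dashed lines are not in the fan. On the right, they are not in the set $W_i$. The thick lines are arcs of the cutting.}
\label{cutfig}
\end{figure}

\begin{definition}
A {\em cutting} of the fan $F$ consists of the following choices.
\begin{enumerate}
\item A strictly increasing sequence $B=X_0,X_1,X_2,\dotsc$ in $\beta$, which converges to $C$ and includes all the vertices on $\beta$ except $C$.
\item The point $P_0=P$, and for each $i\ge1$, points $P_i,Q_i$ such that $A,P_i,Q_i,X_i$ are distinct and lie in this order on $[AX_i]$.
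\item For each $i\ge0$, points $P_i',Q_i'$ such that $P_i,P_i',Q_i',Q_{i+1}$ are distinct and lie in this order on the {\em diagonal} $[P_iQ_{i+1}]$.
\end{enumerate}
The {\em arcs} of the cutting are $[P_iQ_i]$ for $i\ge1$, and $[P_i'Q_i']$ for $i\ge0$. The {\em children} of $F$ are the following fans $G_i$ and $G_i'$, for $i\ge0$.
\[
\begin{array}{c|c|c|c|c|c}
 & \text{polygon} & \text{apex} & \text{first vertex} & \text{last vertex} & \text{mark}\\
\hline
G_i & Q_{i+1}P_iA & Q_{i+1} & P_i & A & Q_i'\\
G_i' & P_iQ_{i+1}X_{i+1}X_i & P_i & Q_{i+1} & X_i & P_i'
\end{array}
\]
\end{definition}

We denote by $T_i$ the closed triangle $AX_iX_{i+1}$. The diagonal divides $T_i$ into the convex polygons $\bar G_i$ and $\bar G_i'$, as on the right of Figure \ref{cutfig}.

\begin{lemma}\label{decomp}
A fan is the disjoint union of the arcs and the children of any cutting.
\end{lemma}

\begin{proof}
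The arcs $[AZ]$, $Z\in\beta$, cover $\bar F$ and meet only at $A$. Therefore $F$ is the disjoint union of $(AP_0)$, the sets $\inte T_i$ and $(X_iX_{i+1})$ for $i\ge0$, and the sets $(AX_i]$ for $i\ge1$. We split
\[
(AX_i]=(AP_i)\sqcup[P_iQ_i]\sqcup(Q_iX_i],
\]
and attach the first part to $T_i$ and the last part to $T_{i-1}$. Then $F$ is the disjoint union of the arcs $[P_iQ_i]$, $i\ge1$, and the sets
\[
W_i=\inte T_i\sqcup(X_iX_{i+1})\sqcup(AP_i)\sqcup(Q_{i+1}X_{i+1}],\quad i\ge0.
\]
On the other hand, we have
\[
\inte T_i=\inte G_i\sqcup\inte G_i'\sqcup(P_iP_i')\sqcup[P_i'Q_i']\sqcup(Q_i'Q_{i+1}),
\]
and the definition of a fan gives
\begin{align*}
G_i&=\inte G_i\sqcup(P_iA)\sqcup(Q_{i+1}Q_i'),\\
G_i'&=\inte G_i'\sqcup(Q_{i+1}X_{i+1}]\sqcup(X_{i+1}X_i)\sqcup(P_iP_i').
\end{align*}
Therefore $W_i=G_i\sqcup[P_i'Q_i']\sqcup G_i'$.
\end{proof}

The closure of a child may contain points that are not in $F$. The next lemma says that such points are soon left behind.

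\begin{lemma}\label{inside}
Suppose $F_0,F_1,F_2,F_3$ are fans, and $F_{j+1}$ is a child of $F_j$ for $j=0,1,2$. Then $\bar F_3\subset F_0$.
\end{lemma}

\begin{proof}
For any fan $F$, we use \eqref{missing} to assign a {\em rank} to each point of $\bar F\setminus F$. The points of $(AC]$ have rank $1$. The apex $A$ and the points of $(PB]$ have rank $2$. The mark $P$ has rank $3$.

Let $G$ be a child of $F$, and let $Z\in\bar G\setminus F$. Then $Z$ lies in both $\bar F\setminus F$ and $\bar G\setminus G$. We claim that its rank for $G$ is smaller than its rank for $F$.
\begin{itemize}
\item The case $Z\in(AC]$ does not occur, because each $T_i$ meets $[AC]$ only at $A$.
\item If $Z=A$, then $G=G_i$ for some $i$. Since $A$ is the last vertex of $G_i$, it has rank $1$ for $G$.
\item If $Z\in(PB]=(P_0X_0]$, then $G=G_0'$. Since $G_0'$ has apex $P_0$ and last vertex $X_0$, the point $Z$ has rank $1$ for $G$.
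\item If $Z=P$, then $Z$ is the first vertex of $G=G_0$, or the apex of $G=G_0'$. In both cases it has rank $2$ for $G$.
\end{itemize}
This proves the claim. A point of $\bar F_3\setminus F_0$ would lie in $\bar F_j\setminus F_j$ for $j=0,1,2,3$, and would have four strictly decreasing ranks. Since there are only three ranks, there is no such point.
\end{proof}

\section{Lengths of Arcs}
\label{length}

In this section and the next, we fix $0<\ell<\pi$. The {\em excess} of a fan is the continuous function
\[
h(Z)=|AZ|-\ell,\quad Z\in\beta.
\]
The {\em size} of the fan is $H=\max_\beta h$. Since a fan lies in an open hemisphere, we have $\ell+H<\pi$.

\begin{definition}
A fan is {\em admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $h(Z)\ge h(B)>0$ for all $Z\in\beta$.
\item[(A2)] $h(Z')\ge\frac12h(Z)$ whenever $Z'$ comes after $Z$ on $\beta$.
\item[(A3)] $|AP|=\frac12h(B)$.
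\end{itemize}
\end{definition}

Note that (A1) and (A2) hold if $h$ is positive and increasing along the base. For an admissible fan and $Z\in\beta$, we define
\[
u(Z)=\tfrac12\min\{h(Z')\colon Z'=Z\text{, or $Z'$ comes after $Z$}\}.
\]
The function $u$ is continuous and non-decreasing along $\beta$. By the three conditions, it satisfies
\begin{equation}\label{ubound}
u(B)=|AP|,\qquad 0<\tfrac14h\le u\le\tfrac12h.
\end{equation}

\begin{lemma}\label{lengthcut}
Let $F$ be an admissible fan, and let $X_0,X_1,\dotsc$ be any sequence as in the definition of a cutting. Put $u_i=u(X_i)$. Then the sequence extends to a cutting, such that
\[
|AP_i|=u_i,\quad |AQ_{i+1}|=u_{i+1}+\ell,\quad e_i:=|P_iQ_{i+1}|-\ell>0,\qquad i\ge0.
\]
All the arcs of the cutting are $\ell$-arcs. Both $G_i$ and $G_i'$ have excess $e_i$ at the first vertex, and satisfy {\rm (A3)}.
\end{lemma}

\begin{proof}
By \eqref{ubound}, we have $|AP_0|=u_0$ and
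\[
0<u_i<u_i+\ell<h(X_i)+\ell=|AX_i|.
\]
For $i\ge1$, we may therefore place $P_i,Q_i$ on $(AX_i)$ at distances $u_i,u_i+\ell$ from $A$. Then $[P_iQ_i]$ is an $\ell$-arc.

The points $A,P_i,Q_{i+1}$ are not on a great circle. By the strict triangle inequality, we get
\[
|P_iQ_{i+1}|>|AQ_{i+1}|-|AP_i|=\ell+u_{i+1}-u_i\ge\ell.
\]
So $e_i>0$, and we may take $[P_i'Q_i']$ to be the $\ell$-arc in the middle of the diagonal. In both children, the diagonal joins the apex to the first vertex. So the excess at the first vertex is $e_i$, and the mark is at distance $\frac12e_i$ from the apex.
\end{proof}

\section{Angles at the Apex}
\label{angle}

Lemma \ref{lengthcut} leaves the angles $\theta_i=\angle X_iAX_{i+1}$ free. We use them to get (A1) and (A2) for the children, and to make the children smaller.

\begin{lemma}\label{dist}
Consider two meridians that leave a point $A$ at an angle $\theta\in[0,\pi)$. For $0\le x<y<\pi$, let $d(x,y)$ be the distance between the point on the first at distance $x$ from $A$ and the point on the second at distance $y$ from $A$. Then
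\begin{equation}\label{dbound}
y-x\le d(x,y)\le y-x+\theta.
\end{equation}
Moreover, where $1-\cos\theta<\sin(y-x)$, the function $d$ is strictly decreasing in $x$ and strictly increasing in $y$.
\end{lemma}

\begin{proof}
The two points at distance $x$ from $A$ are joined by a circular arc of length $\theta\sin x\le\theta$. So \eqref{dbound} follows from the triangle inequality. The cosine law gives
\[
\cos d=\cos(y-x)-(1-\cos\theta)\sin x\sin y.
\]
Under the extra assumption, we get
\begin{align*}
\partial_x\cos d&=\sin(y-x)-(1-\cos\theta)\cos x\sin y>0,\\
\partial_y\cos d&=-\sin(y-x)-(1-\cos\theta)\sin x\cos y<0. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{fine}
An admissible fan of size $H$ has a cutting with the following properties.
\begin{enumerate}
\item All the arcs are $\ell$-arcs.
\item All the children are admissible and have size $\le\frac78H$.
\item Each triangle $T_i$ contains an $\ell$-arc, such that every point of $T_i$ is within distance $2H$ of this arc.
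\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=\frac1{16}h(B)\le\frac1{16}H$. We choose the sequence $X_i$ so that, for all $i$, each of $h$ and $u$ varies by at most $\eta$ on $[X_iX_{i+1}]$, and
\begin{equation}\label{small}
\theta_i\le\eta,\qquad 1-\cos\theta_i<\min\{\sin\ell,\ \sin(\ell+H)\}.
\end{equation}
This is possible by uniform continuity: take a fine finite subdivision of $\beta$ that includes the vertices, and then divide the last piece into infinitely many. Lemma \ref{lengthcut} extends the sequence to a cutting. It gives the first property, and (A3) for the children.

By \eqref{small}, the monotonicity in Lemma \ref{dist} holds for the two sides $[AX_i]$ and $[AX_{i+1}]$ of $T_i$, as long as $\ell\le y-x\le\ell+H$.

\medskip

{\bf The child $G_i$.}
The apex $Q_{i+1}$ has $y=\ell+u_{i+1}$. Along the base, from $P_i$ to $A$, the parameter $x$ decreases from $u_i$ to $0$. We have $\ell\le y-x\le\ell+H$ throughout. So the excess of $G_i$ increases from $e_i>0$ to $u_{i+1}\le\frac12H$. Therefore $G_i$ is admissible and has size $\le\frac12H$.

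\medskip

{\bf The child $G_i'$.}
The apex $P_i$ has $x=u_i$. Let $g(Z)=|P_iZ|-\ell$ be the excess of $G_i'$. The base consists of $[Q_{i+1}X_{i+1}]$ followed by $[X_{i+1}X_i]$.

On the first part, $y$ increases from $\ell+u_{i+1}$ to $\ell+h(X_{i+1})$, and again $\ell\le y-x\le\ell+H$. So $g$ increases on this part. By \eqref{dbound}, the initial value satisfies
\[
0<e_i\le u_{i+1}-u_i+\theta_i\le2\eta.
\]

For the second part, let $v=h(X_i)-u_i$. By \eqref{ubound} and (A1) for $F$, we have
\[
8\eta=\tfrac12h(B)\le v\le\tfrac34H.
\]
For $Z\in[X_{i+1}X_i]$, the angle $\angle P_iAZ$ is at most $\eta$. By \eqref{dbound}, we get $h(Z)-u_i\le g(Z)\le h(Z)-u_i+\eta$. Since $|h(Z)-h(X_i)|\le\eta$, this implies
\[
v-\eta\le g(Z)\le v+2\eta\quad\text{for }Z\in[X_{i+1}X_i].
\]
In particular, we have $g\le v+2\eta$ on the whole base.

Now (A1) follows from $v-\eta\ge7\eta>e_i$ and the monotonicity on the first part. Condition (A2) is clear when both points are on the first part. When the later point is on the second part, it follows from $v-\eta\ge\frac12(v+2\eta)$. Finally, the size of $G_i'$ is at most $v+2\eta\le\frac34H+\frac18H=\frac78H$. This proves the second property.

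\medskip

{\bf The triangle $T_i$.}
The arc $\sigma$ of length $\ell$ that starts at $A$ and runs along $[AX_i]$ lies in $T_i$. Any point of $T_i$ is at some distance $r\le\ell+H$ from $A$. It is within $\theta_i\le H$ of the point at distance $r$ from $A$ in the direction of $X_i$, and the latter point is within $H$ of $\sigma$. This proves the third property.
\end{proof}

\begin{proposition}\label{fanpart}
Every admissible fan can be partitioned into $\ell$-arcs.
\end{proposition}

\begin{proof}
Let $F$ be admissible of size $H$. We cut $F$ by Proposition \ref{fine}, cut each child in the same way, and continue. The fans of the $n$-th generation are admissible and have size at most $H_n=(\frac78)^nH$.

A {\em chain} is a sequence $F=F_0\supset F_1\supset F_2\supset\dotsb$ in which each fan is a child of the previous one. By Lemma \ref{decomp}, the fans in each generation are pairwise disjoint, and $F$ is the disjoint union of the arcs of all the cuttings and the sets
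\[
K=\bigcap_nF_n,
\]
one for each chain. The arcs of the cuttings are $\ell$-arcs. It remains to show that each $K$ is an $\ell$-arc.

Let $\Delta_n$ be the triangle $T_i$ in the cutting of $F_n$ that contains $F_{n+1}$. Then $F_{n+1}\subset\Delta_n\subset\bar F_n$. By Lemma \ref{inside}, we also have $\bar F_{n+3}\subset F_n$. Therefore
\[
K=\bigcap_n\bar F_n=\bigcap_n\Delta_n,
\]
and the $\Delta_n$ form a decreasing sequence of compact sets.

By the third property in Proposition \ref{fine}, there is an $\ell$-arc $\sigma_n\subset\Delta_n$, such that $\Delta_n$ is within $2H_n$ of $\sigma_n$. Along a subsequence, the midpoints and the directions of $\sigma_n$ converge, so that $\sigma_n$ converges to an $\ell$-arc $\sigma$. Since $\sigma_m\subset\Delta_n$ for $m\ge n$, we get $\sigma\subset K$. Since every point of $K$ is within $2H_n$ of $\sigma_n$ and $H_n\to0$, we get $K\subset\sigma$. Therefore $K=\sigma$.
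\end{proof}

\section{Long Arcs}
\label{long}

The following is an elementary observation.

\begin{lemma}\label{verylong}
The sphere cannot be partitioned into $\ell$-arcs for $\ell>\pi$.
\end{lemma}

\begin{proof}
Suppose two $\ell$-arcs have midpoints $M,M'$ with $|MM'|\le\frac12(\ell-\pi)$. Their great circles have a pair of antipodal points in common. One point $Z$ of the pair satisfies $|MZ|\le\frac12\pi$, and then $|M'Z|\le\frac12\ell$. So $Z$ lies on both arcs. Therefore the midpoints of disjoint $\ell$-arcs are more than $\frac12(\ell-\pi)$ apart. There can only be finitely many such arcs, and they do not cover the sphere.
\end{proof}

There do exist uncountable families of disjoint closed semicircles, so the case $\ell=\pi$ needs a different argument. By duality, we turn a partition into a planar set that meets every non-vertical line in one or two points. The last step below is in the spirit of Larman's theorem \cite{la} that a planar set meeting every line in exactly two points contains no arc.

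\begin{proposition}\label{semi}
The sphere cannot be partitioned into $\pi$-arcs.
\end{proposition}

\begin{proof}
Suppose there is such a partition. We choose coordinates $(x,y,z)$ so that one of the arcs is the half $\sigma_0=\{z=0,\ x\le0\}$ of the equator.

Let $\sigma$ be another arc of the partition. It does not lie in the equator, because two closed semicircles of one circle always meet. It contains at least one of the two antipodal points where its great circle meets the equator. It cannot contain both, because one of them lies on $\sigma_0$. So $\sigma$ crosses the equator at exactly one point, which is interior to $\sigma$ and has $x>0$. Conversely, every such point of the equator lies on exactly one arc. Therefore the arcs other than $\sigma_0$ can be indexed by $k\in{\mathbb R}$, such that the $k$-th arc crosses the equator in the direction $(1,k,0)$.

We project the hemisphere $z>0$ from the center to the plane $z=1$. The great circle of the $k$-th arc becomes a line
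\[
L_k\colon y=kx+b(k).
\]
Let $a(k)$ be the $x$-coordinate of the projection of the upper end point of the arc. The upper part of the arc projects to the ray $L_k^+=L_k\cap\{x\ge a(k)\}$. The antipodal image of the lower part projects to the ray $L_k^-=L_k\cap\{x\le a(k)\}$. The rays $L_k^+$ partition the plane, and so do the rays $L_k^-$. So every point of the plane lies on one or two of the lines $L_k$.

A point $(x,y)$ lies on $L_k$ if and only if $b(k)=y-xk$. Therefore the graph $\Gamma$ of the function $b$ has the following property.
\begin{equation}\label{twopoint}
\text{Every non-vertical line meets $\Gamma$ in one or two points.}
\end{equation}

For $k\ne k'$, the lines $L_k$ and $L_{k'}$ meet at $x=-\frac{b(k)-b(k')}{k-k'}$. Since $L_k^+\cap L_{k'}^+$ and $L_k^-\cap L_{k'}^-$ are empty, this number lies between $a(k)$ and $a(k')$. So
\begin{equation}\label{lip}
|b(k)-b(k')|\le\max\{|a(k)|,|a(k')|\}\,|k-k'|.
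\end{equation}
By the Baire category theorem, there is an integer $m$ such that the set $D=\{k\colon|a(k)|\le m\}$ is dense in some open interval $J$. For $k,k'\in J$, we apply \eqref{lip} to the pairs $k,k''$ and $k'',k'$, and let $k''\in D$ tend to $k'$. We get
\[
|b(k)-b(k')|\le\max\{|a(k)|,m\}\,|k-k'|.
\]
Therefore $b$ is continuous on $J$.

The second divided difference of $b$ is continuous on the connected set of triples $k_1<k_2<k_3$ in $J$. By \eqref{twopoint}, it is never zero. So $b$ is strictly convex or strictly concave on $J$. Replacing $b$ by $-b$ preserves \eqref{twopoint}, and we may assume that $b$ is strictly convex on $J$.

Take $k_0\in J$ where $b$ is differentiable. Let $s=b'(k_0)$, and take $r>0$ with $(k_0-r,k_0+r)\subset J$. The slope
\[
q(k)=\frac{b(k)-b(k_0)}{k-k_0}
\]
is continuous and strictly increasing on $J\setminus\{k_0\}$, and tends to $s$ at $k_0$. So there is $\epsilon>0$, such that $q$ takes on $J\setminus\{k_0\}$ every value $t$ satisfying $0<|t-s|\le\epsilon$.

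We move the tangent line of $\Gamma$ at $k_0$ down by $\epsilon r$. By \eqref{twopoint}, the new line meets $\Gamma$. So there is $k_1$ with
\[
b(k_1)=b(k_0)+s(k_1-k_0)-\epsilon r.
\]
By convexity, we have $k_1\notin J$. Then $|k_1-k_0|\ge r$, and $0<|q(k_1)-s|\le\epsilon$. Therefore $q(k_1)=q(k_2)$ for some $k_2\in J\setminus\{k_0\}$. The points of $\Gamma$ over $k_0,k_1,k_2$ are distinct and collinear, which contradicts \eqref{twopoint}.
\end{proof}

\section{Proof of Main Theorem}
\label{proofmain}

We fix $0<\ell<\pi$, and use longitude and colatitude with respect to the poles $N$ and $S$. An {\em open lune} consists of the points other than $N,S$ whose longitudes lie in an open interval of length $\le2\pi$. The {\em closed lune} of angle $\theta$ consists of $N,S$ and the points with longitudes in $[0,\theta]$.

\begin{proposition}\label{openlune}
Every open lune can be partitioned into $\ell$-arcs.
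\end{proposition}

\begin{proof}
Let the interval of longitudes be $(\phi_-,\phi_+)$, and let $u=\frac12(\pi-\ell)$. We choose a strictly increasing sequence $\phi_i$, $i\in{\mathbb Z}$, that tends to $\phi_\pm$ as $i\to\pm\infty$, such that the angles $\theta_i=\phi_{i+1}-\phi_i$ satisfy
\[
\theta_i<\tfrac12\pi,\qquad 1-\cos\theta_i<\min\{\sin\ell,\ \sin(\ell+u)\}.
\]
Let $P_i,Q_i$ be the points of longitude $\phi_i$ and colatitudes $u$ and $u+\ell=\pi-u$. Let $U_i$ be the open lune between $\phi_i$ and $\phi_{i+1}$. The given lune is the disjoint union of the $\ell$-arcs $[P_iQ_i]$ and the sets
\[
W_i=U_i\sqcup(NP_i)\sqcup(Q_{i+1}S).
\]

By the strict triangle inequality in $NP_iQ_{i+1}$, we have $|P_iQ_{i+1}|>\ell$. Let $[P_i'Q_i']$ be the $\ell$-arc in the middle of $[P_iQ_{i+1}]$, with $P_i'$ the end nearer to $P_i$. The arc $[P_iQ_{i+1}]$ divides $\bar U_i$ into two triangles. We let $G_i$ be the fan on the triangle $Q_{i+1}P_iN$, with apex $Q_{i+1}$, first vertex $P_i$ and mark $Q_i'$. We let $G_i'$ be the fan on the triangle $P_iQ_{i+1}S$, with apex $P_i$, first vertex $Q_{i+1}$ and mark $P_i'$. Then
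\[
W_i=G_i\sqcup[P_i'Q_i']\sqcup G_i'.
\]

The fan $G_i$ satisfies (A3) by the choice of $Q_i'$. We apply Lemma \ref{dist} at $N$, with $y=\ell+u$ and $x$ decreasing from $u$ to $0$. It shows that the excess of $G_i$ increases along the base from its positive initial value. So $G_i$ is admissible. The half turn that exchanges $N$ with $S$ and $P_i$ with $Q_{i+1}$ takes $G_i$ to $G_i'$. So $G_i'$ is also admissible. Now we apply Proposition \ref{fanpart} to all $G_i$ and $G_i'$.
\end{proof}

\begin{proposition}\label{closedlune}
For sufficiently small $\theta>0$, the closed lune of angle $\theta$ can be partitioned into $\ell$-arcs.
\end{proposition}

\begin{proof}
Let $\tau=\tan^2\frac12\theta$. For $s\in[\ell,2\pi-\ell]$, we define $t=t(s)\in(0,\pi)$ by
\begin{equation}\label{slide}
\cos t=\cos\ell+\tau(\cos\ell-\cos s).
\end{equation}
For small $\theta$, this is a smooth function that is uniformly close to $\ell$. Since $t'=-\tau\sin s/\sin t$, we also have $|t'|<1$ for small $\theta$. Moreover, we have $t=\ell$ at both ends of the interval. Therefore
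\[
x=\tfrac12(s-t),\qquad y=\tfrac12(s+t)
\]
are continuous and strictly increasing in $s$, with $x$ running from $0$ to $\pi-\ell$, and $y$ running from $\ell$ to $\pi$.

Consider the point of longitude $0$ and colatitude $x$, and the point of longitude $\theta$ and colatitude $y$. By the cosine law and \eqref{slide}, the cosine of their distance is
\[
\cos x\cos y+\sin x\sin y\cos\theta
=\cos^2\tfrac12\theta\,\cos t+\sin^2\tfrac12\theta\,\cos s
=\cos\ell.
\]
So they are joined by an $\ell$-arc $\sigma_s$ in the closed lune. We show that these arcs form a partition.

The first arc $\sigma_\ell$ consists of the colatitudes $[0,\ell]$ on the meridian of longitude $\theta$, and contains $N$. The last arc $\sigma_{2\pi-\ell}$ consists of the colatitudes $[\pi-\ell,\pi]$ on the meridian of longitude $0$, and contains $S$. The other arcs meet the boundary of the lune only at their end points. These end points cover, exactly once, the colatitudes $(0,\pi-\ell)$ at longitude $0$ and the colatitudes $(\ell,\pi)$ at longitude $\theta$. So every boundary point lies on exactly one arc.

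Now fix a longitude $0<\phi<\theta$. Along a great circle that avoids the poles, the cotangent of the colatitude is a linear combination of the cosine and the sine of the longitude. So for $\ell<s<2\pi-\ell$, the arc $\sigma_s$ crosses the longitude $\phi$ exactly once, at the colatitude $w$ given by
\[
\sin\theta\cot w=\sin(\theta-\phi)\cot x+\sin\phi\cot y.
\]
As $s$ runs over the open interval, the right side decreases continuously and strictly from $+\infty$ to $-\infty$. Therefore $w$ takes every value in $(0,\pi)$ exactly once. So every interior point of the lune also lies on exactly one arc.
\end{proof}

\begin{proof}[Proof of Main Theorem]
For $\ell\ge\pi$, there is no partition by Lemma \ref{verylong} and Proposition \ref{semi}.

For $0<\ell<\pi$, we take $\theta$ as in Proposition \ref{closedlune}. The sphere is the disjoint union of the closed lune of angle $\theta$ and the open lune with longitudes in $(\theta,2\pi)$. Proposition \ref{closedlune} partitions the first into $\ell$-arcs, and Proposition \ref{openlune} partitions the second.
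\end{proof}

\end{document}
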